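\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\Id}{\mathbf{1}}

\title{Watermelons on the half-plane via harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nurligareev and Povolotsky on $k$-leg watermelons in the uniform spanning forest on the half-plane square lattice. It states that a watermelon of length $r$ has probability of order $r^{-k(k+1)}$ near an open boundary and $r^{-k(k-1)}$ near a closed one, with explicit prefactors. We write the probability as a ratio of two determinants made of bounded harmonic functions. For a suitable choice of these functions, both boundary conditions lead to the same Hankel determinant, and no divergent quantity appears. The asymptotics of this determinant follows by integration by parts. The only facts about forests and random walks that we quote are Wilson's algorithm and the recurrence of the planar walk.
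\end{abstract}

\section{Introduction}

Spanning trees have been counted by determinants since the work of Kirchhoff on electric circuits~\cite{Kirchhoff}. The all-minors version of his theorem~\cite{Chaiken} extends the count to spanning forests (SF) in which given sites are joined to given roots. Pemantle~\cite{Pemantle} and Wilson~\cite{Wilson} related the branches of a uniform spanning tree to loop-erased random walks (LERW). This relation also gives access to the uniform spanning forest (USF) on an infinite graph~\cite{BLPS}.

A basic non-local event in such a forest is the $k$-leg watermelon, in which $k$ disjoint branches join two distant groups of sites. Its critical exponents were predicted by Coulomb gas methods in the theory of dense polymers~\cite{DS}. On the lattice, Kenyon~\cite{Kenyon} computed the corresponding crossing probabilities in rectangles and cylinders. Watermelons in the bulk were studied by Ivashkevich and Hu~\cite{IH} and by Gorsky, Nechaev, Poghosyan and Priezzhev~\cite{GNPP}.

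For branches that start and end at the boundary, Fomin~\cite{Fomin} expressed the probabilities as minors of the hitting matrix of the random walk. General connection patterns were treated by Kenyon and Wilson~\cite{KW} and by Karrila, Kyt\"ol\"a and Peltola~\cite{KKP}. More recently, Karrila, Lafay, Peltola and Roussillon~\cite{KLPR} found the scaling limits for branches with adjacent endpoints in bounded domains with wired boundary.

Nurligareev and Povolotsky~\cite{NP} obtained the watermelon asymptotics on the half-plane, prefactors included, for both open and closed boundary conditions (BC). They start from minors of the Green function, which they construct by the image method. For the closed boundary this function diverges, and its infinite part is controlled by comparing electric networks. The minors are then expanded in Schur polynomials, and the expansion is evaluated for a power and for a logarithm.

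In the present paper we prove their theorem without these steps. The Green function can be replaced by any bounded functions that are harmonic away from the roots. Near the closed boundary we take a constant and $k-1$ dipole potentials. The increments of these potentials along the boundary are given by the \emph{open} Green function, so the closed problem with $k$ legs reduces exactly to the open problem with $k-1$ legs. One determinant remains, and its asymptotics is read off from the corner of one explicit function.

Section~\ref{sec:def} contains the definitions, the theorem and a comparison with earlier work. In Section~\ref{sec:tools} we prove the determinantal formula and construct the harmonic functions. The determinant is evaluated in Section~\ref{sec:det}, and the proof is completed in Section~\ref{sec:prob}.

\section{Spanning forests and watermelons}\label{sec:def}

\subsection{Definitions and results}

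Consider a finite connected graph with a non-empty set $R$ of sites, called \emph{roots}. An SF \emph{rooted to $R$} is a spanning subgraph without cycles in which each component contains exactly one root. We write $\rho(v)$ for the root of the component of $v$, and call the path of the forest from $v$ to $\rho(v)$ the \emph{branch} of $v$. A function $f$ is \emph{harmonic} at $v$ if $\sum_{w\sim v}(f(v)-f(w))=0$, the sum being over the neighbors of $v$.

Let $\cL$ be one of the following two parts of the square lattice:
\begin{itemize}
\item $\cL^{\op}=\mathbb{Z}\times\mathbb{Z}_{\geqslant0}$, with boundary $\partial=\mathbb{Z}\times\{0\}$ (open BC);
\item $\cL^{\cl}=\mathbb{Z}\times\mathbb{Z}_{>0}$, with $\partial=\emptyset$ (closed BC).
\end{itemize}
For integers $r\geqslant k\geqslant1$, let $I=\{i_1,\dots,i_k\}$ and $J=\{j_1,\dots,j_k\}$, where
\[
 i_a=(a,1),\qquad j_a=(r+k+1-a,1).
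\]
Thus $J$ is the translate of $I$ by $r$, numbered from right to left. A \emph{watermelon} is the event that $\rho(j_a)=i_a$ for all $a$. Planarity allows no other pairing of $J$ with $I$.

Take finite connected induced subgraphs $\cL_n\supset I\cup J$ increasing to $\cL$. The roots of $\cL_n$ are its sites that belong to $I\cup\partial$ or have a neighbor outside $\cL_n$. Let $\cF_n$ be the uniform SF on $\cL_n$ with these roots. The \emph{watermelon probability} is
\begin{equation}\label{eq:P}
 P_k(r)=\lim_{n\to\infty}\mathbb{P}\big(\rho(j_a)=i_a\text{ in }\cF_n\text{ for }a=1,\dots,k\big),
\end{equation}
with a superscript indicating the BC. We show in Section~\ref{sec:roots} that this limit exists and equals the probability of a watermelon in the USF on $\cL$.

Throughout, $z=e^{\ii\theta}$ and $\langle\psi\rangle=\frac1{2\pi}\int_0^{2\pi}\psi(\theta)\,\dd\theta$. The function
\begin{equation}\label{eq:lambda}
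 \lambda(\theta)=2-\cos\theta-2\,\big|\sin\tfrac\theta2\big|\sqrt{1+\sin^2\tfrac\theta2}
\end{equation}
is the solution in $(0,1]$ of the equivalent equations
\begin{equation}\label{eq:quad}
 \lambda+\lambda^{-1}+z+z^{-1}=4,\qquad (1-\lambda)^2=\lambda\,|z-1|^2 .
\end{equation}
Its Fourier coefficients, which are real and even in $n$, define a Toeplitz matrix:
\[
 G(n)=\langle z^n\lambda\rangle,\qquad T_k=\big[G(a-b)\big]_{1\leqslant a,b\leqslant k}.
\]
The matrices $T_k$ and $\Id-T_k$ are positive definite, because their symbols $\lambda$ and $1-\lambda$ are positive almost everywhere. Empty products and determinants are equal to $1$.

\begin{theorem}[Nurligareev and Povolotsky~\cite{NP}]\label{th:main}
For every fixed $k\geqslant1$, as $r\to\infty$,
\[
 P_k^{\op}(r)=C_k^{\op}\,r^{-k(k+1)}\big(1+O(1/r)\big),\qquad
 P_k^{\cl}(r)=C_k^{\cl}\,r^{-k(k-1)}\big(1+O(1/r)\big),
\]
where
\begin{equation}\label{eq:C}
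 C_k^{\op}=\frac{\prod_{a=0}^{k-1}a!\,(a+1)!}{\pi^{k}\det T_k},\qquad
 C_k^{\cl}=\frac{\prod_{a=0}^{k-2}a!\,(a+1)!}{\pi^{k-1}\det(\Id-T_{k-1})}.
\end{equation}
\end{theorem}

In~\cite{NP} the denominators are written in terms of double integrals. We check in Section~\ref{sec:const} that the constants are the same.

\subsection{Discussion of the results}

We deduce the theorem from two exact formulas,
\begin{equation}\label{eq:exact}
 P_k^{\op}(r)=\frac{H_k(r)}{\det T_k},\qquad
 P_k^{\cl}(r)=\frac{H_{k-1}(r)}{\det(\Id-T_{k-1})},
\end{equation}
where
\[
 H_k(r)=\det_{1\leqslant a,b\leqslant k}\big[G(r+k+1-a-b)\big].
\]
The first formula is the one used in~\cite{NP}. The second replaces the ratio of two divergent determinants used there. A common numerator is to be expected: it is observed in~\cite{NP} that planar duality matches open $k$-watermelons with closed $(k+1)$-watermelons, although it does not match the normalizations. Formula~\eqref{eq:exact} gives the normalizations as well.

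Several of our ingredients are known. Lemma~\ref{lem:roots} is a reformulation of the all-minors theorem~\cite{Chaiken} and of Fomin's identity~\cite{Fomin}. We prove it by an edge exchange of the kind used to verify Kirchhoff's spanning tree formula for currents. The passage to the infinite lattice follows~\cite{BLPS}. Separation of variables on the half-lattice is classical~\cite{MW}, and Hankel matrices for the half-plane walk appear in~\cite{Fomin}. Taking differences along the boundary inside a Fomin determinant is also how adjacent endpoints are handled in~\cite{KLPR}. The simplification comes from using bounded functions throughout, and from taking the differences under the Fourier integral before any approximation is made.

\section{Roots and harmonic functions}\label{sec:tools}

\subsection{Determinant of the roots}\label{sec:roots}

For a function $\bff$ on the sites with values in $\mathbb{C}^k$, let
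\[
 D(v_1,\dots,v_k)=\det\big[\bff(v_1),\dots,\bff(v_k)\big].
\]

\begin{lemma}\label{lem:roots}
Consider the uniform SF rooted to $R$ on a finite connected graph. If $\bff$ is harmonic outside $R$, then for all sites $v_1,\dots,v_k$,
\[
 \mathbb{E}\,D\big(\rho(v_1),\dots,\rho(v_k)\big)=D(v_1,\dots,v_k).
\]
\end{lemma}

\begin{proof}
The two sides agree when all the $v_b$ are roots, and the right side is harmonic outside $R$ in each variable. By the maximum principle, applied to one variable at a time, it suffices to show that the left side is harmonic too. By antisymmetry we need only consider the first variable. So we must prove, for $v=v_1\notin R$, that
\[
 \sum_{\cF}\sum_{w\sim v}\det\big[\bff(\rho(v))-\bff(\rho(w)),\ \bff(\rho(v_2)),\dots,\bff(\rho(v_k))\big]=0,
\]
where $\cF$ runs over the SF rooted to $R$.

Only pairs $(\cF,w)$ with $\rho(w)\neq\rho(v)$ contribute. For such a pair, let $vw'$ be the first edge of the branch of $v$, and replace it by $vw$. This moves the subtree hanging at $v$ from the component of $w'$ to that of $w$, and gives a new SF $\cF'$. The map $(\cF,w)\mapsto(\cF',w')$ is an involution on these pairs. It changes the first column $\mathbf c$ of the determinant to $-\mathbf c$. It subtracts $\mathbf c$ from column $b\geqslant2$ if $v_b$ lies in the moved subtree, and otherwise leaves that column unchanged. Hence it reverses the sign of the determinant, and the sum vanishes.
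\end{proof}

To pass to the infinite lattice, we use \emph{Wilson's algorithm}~\cite{Wilson}. List the sites and begin with the forest consisting of the roots alone. From each site in turn, run an independent simple random walk until it hits the current forest, erase its loops chronologically, and add the resulting path. On a finite connected graph, the output is the uniform rooted SF.

Like every connected subgraph of $\mathbb{Z}^2$, the lattice $\cL$ is recurrent~\cite[Chapter~2]{LP}. So the algorithm can also be run on $\cL$ with roots $I\cup\partial$: almost surely every walk stops, and we obtain a forest $\cF$ with finite branches. Generate each $\cF_n$ from the same list and the same walks. The first $m$ walks on $\cL$ visit finitely many sites, and for large $n$ these sites and their neighbors all lie in $\cL_n$. The first $m$ steps on $\cL_n$ and on $\cL$ then coincide. Thus, almost surely,
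\begin{equation}\label{eq:couple}
 \text{each site has the same branch in $\cF_n$ as in $\cF$ for all large $n$.}
\end{equation}
In particular, $\cF$ is the local limit of $\cF_n$, that is, the USF on $\cL$. Moreover, the limit~\eqref{eq:P} exists and is the probability of a watermelon in $\cF$. As the branches are finite, this is also the limit, over growing boxes, of the probability that $\cF$ has a watermelon inside the box. These are the two descriptions of $P_k(r)$ given in~\cite{NP}.

\begin{proposition}\label{prop:ratio}
Let $\bff\colon\cL\to\mathbb{C}^k$ be bounded, harmonic outside $I\cup\partial$ and zero on $\partial$. Then
\[
 D(j_1,\dots,j_k)=P_k(r)\,D(i_1,\dots,i_k).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:roots} to $\cF_n$ and let $n\to\infty$. By~\eqref{eq:couple} and bounded convergence,
\[
 D(j_1,\dots,j_k)=\mathbb{E}\,D\big(\rho(j_1),\dots,\rho(j_k)\big),
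\]
with the roots taken in $\cF$. The determinant on the right has a zero column or two equal columns unless $\rho$ maps $J$ bijectively onto $I$. In that case the branches of $J$ are disjoint paths in the half-plane $y\geqslant1$. Their endpoints lie on the line $y=1$ in the order $i_1,\dots,i_k,j_k,\dots,j_1$. Two such paths cannot have interlacing endpoints, so $\rho(j_a)=i_a$ for all $a$.
\end{proof}

\subsection{Green function and dipole potential}

For $a\in\mathbb{Z}$ and $y\geqslant0$, put
\[
 g_a(x,y)=\big\langle z^{x-a}\lambda^y\big\rangle,\qquad
 h_a(x,y)=\Big\langle \frac{z^{-1}-1}{1-\lambda}\,z^{x-a}\lambda^y\Big\rangle .
\]
By the first equation in~\eqref{eq:quad}, the value of either function at a site with $y\geqslant1$ is the average of its values at the four adjacent sites. By the second, the fraction in $h_a$ has modulus $\lambda^{-1/2}$, so both functions are bounded. Their boundary behavior is given by
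\begin{align}
 g_a(x,0)&=\delta_{x,a}, & g_a(x,1)&=G(x-a),\label{eq:g}\\
 h_a(x,0)-h_a(x,1)&=\delta_{x,a+1}-\delta_{x,a}, &
 h_a(x+1,1)-h_a(x,1)&=\delta_{x,a}-G(x-a).\label{eq:h}
\end{align}
The first three identities follow from the definitions and $\langle z^n\rangle=\delta_{n,0}$. The last one holds because $|z-1|^2\lambda/(1-\lambda)=1-\lambda$ by~\eqref{eq:quad}.

\section{Evaluating the determinant}\label{sec:det}

\begin{lemma}\label{lem:det}
For fixed $k$, as $r\to\infty$,
\[
 H_k(r)=\frac{\prod_{a=0}^{k-1}a!\,(a+1)!}{\pi^k\,r^{k(k+1)}}\,\big(1+O(1/r)\big).
\]
\end{lemma}

\begin{proof}
Put $n=r+k-1$ and number the rows and columns by $0\leqslant a,b\leqslant k-1$. Since $(z^{-1}-1)^a$ is a monic polynomial of degree $a$ in $z^{-1}$, row and column operations give
\begin{equation}\label{eq:diff}
 H_k(r)=\det\big[\langle z^nz^{-a}z^{-b}\lambda\rangle\big]=\det\big[\langle z^n\psi_{a+b}\rangle\big],
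 \qquad \psi_m=(z^{-1}-1)^m\lambda .
\end{equation}

By~\eqref{eq:lambda}, the periodic function $\psi_m$ is smooth on the closed interval $[0,2\pi]$. Let $s_p=\psi_m^{(p)}(+0)-\psi_m^{(p)}(-0)$ be the jump of its $p$-th derivative at $\theta=0$. Integrating by parts $N$ times, we get
\begin{equation}\label{eq:parts}
 \langle z^n\psi_m\rangle=\frac1{2\pi}\sum_{p=0}^{N-1}s_p\Big(\frac{\ii}{n}\Big)^{p+1}+O\big(|n|^{-N}\big).
\end{equation}
Again by~\eqref{eq:lambda}, near $\theta=0$ the function $\psi_m$ is the sum of a smooth function and $-|\theta|\,\theta^m\chi(\theta)$, where $\chi$ is smooth and $\chi(0)=(-\ii)^m$. Hence $s_0=\dots=s_m=0$ and $s_{m+1}=-2(-\ii)^m(m+1)!$. Taking $N=m+3$ gives
\[
 \langle z^n\psi_m\rangle=\frac{(m+1)!+O(1/n)}{\pi\,n^{m+2}}.
\]

Now take the factor $\pi^{-1}n^{-a-2}$ out of row $a$ and the factor $n^{-b}$ out of column $b$ in~\eqref{eq:diff}:
\[
 H_k(r)=\pi^{-k}n^{-k(k+1)}\Big(\det\big[(a+b+1)!\big]+O(1/n)\Big).
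\]
The ratio $(a+b+1)!/(a+1)!$ is a monic polynomial in $a$ of degree $b$. So the last determinant is $\prod_a(a+1)!$ times the Vandermonde determinant $\det[a^b]=\prod_a a!$. Since $n/r=1+O(1/r)$, the lemma follows.
\end{proof}

\section{Watermelon probabilities}\label{sec:prob}

By Lemma~\ref{lem:det}, Theorem~\ref{th:main} follows from the two formulas~\eqref{eq:exact}, which we now prove.

\subsection{Open boundary}

Let $\bff=(g_1,\dots,g_k)$ for $y\geqslant1$, and $\bff=0$ on $\partial$. By~\eqref{eq:g}, setting the lowest row to zero changes $g_a$ only at $(a,0)$, and so affects harmonicity only at $i_a$. Thus Proposition~\ref{prop:ratio} applies. By~\eqref{eq:g} again,
\[
 D(i_1,\dots,i_k)=\det T_k,\qquad D(j_1,\dots,j_k)=H_k(r).
\]
This is the first formula in~\eqref{eq:exact}.

\subsection{Closed boundary}

Let $\bff=(1,h_1,\dots,h_{k-1})$. In $\cL^{\cl}$, the site $(x,1)$ has no edge to $(x,0)$, so $h_a$ is harmonic there exactly when $h_a(x,0)=h_a(x,1)$. By~\eqref{eq:h}, this fails only at $i_a$ and $i_{a+1}$. Thus Proposition~\ref{prop:ratio} applies.

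In both determinants, subtract from each column the preceding one. The first row becomes $(1,0,\dots,0)$, and~\eqref{eq:h} gives
\begin{align*}
 D(i_1,\dots,i_k)&=\det_{1\leqslant a,b\leqslant k-1}\big[h_a(i_{b+1})-h_a(i_b)\big]=\det(\Id-T_{k-1}),\\
 D(j_1,\dots,j_k)&=\det_{1\leqslant a,b\leqslant k-1}\big[h_a(j_{b+1})-h_a(j_b)\big]
 =\det_{1\leqslant a,b\leqslant k-1}\big[G(r+k-a-b)\big]=H_{k-1}(r).
\end{align*}
The Kronecker delta is absent from the second line because $r+k-b>a$. This is the second formula in~\eqref{eq:exact}, and Theorem~\ref{th:main} is proved.\qed

\subsection{Comparison of the constants}\label{sec:const}

The constants in~\cite{NP} are those of~\eqref{eq:C} with $\det[G^{\op}(a-b)]$ in place of $\det T_k$ and $\det B_{k-1}$ in place of $\det(\Id-T_{k-1})$. Here
\begin{align*}
 G^{\op}(n)&=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi\frac{\cos n\theta\,\sin^2\beta}{2-\cos\theta-\cos\beta}\,\dd\beta\,\dd\theta,\\
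 g^{\cl}(n)&=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi\frac{\cos n\theta\,\cos^2(\beta/2)-1}{2-\cos\theta-\cos\beta}\,\dd\beta\,\dd\theta,\\
 [B_{k-1}]_{ab}&=g^{\cl}(a-b)-g^{\cl}(a)-g^{\cl}(b)+g^{\cl}(0),\qquad 1\leqslant a,b\leqslant k-1.
\end{align*}
By~\eqref{eq:quad}, the denominator of the integrands is $(1-2\lambda\cos\beta+\lambda^2)/(2\lambda)$. The Fourier series of the Poisson kernel therefore gives, for $0<\theta\leqslant\pi$ and integer $m\geqslant0$,
\[
 \frac1\pi\int_0^\pi\frac{\cos m\beta\;\dd\beta}{2-\cos\theta-\cos\beta}=\frac{2\lambda^{m+1}}{1-\lambda^2}.
\]
So the integration over $\beta$ turns $\sin^2\beta$ into $\lambda$ and $\cos^2(\beta/2)$ into $\lambda/(1-\lambda)$. Hence $G^{\op}=G$ and
\[
 [B_{k-1}]_{ab}=\Big\langle(z^a-1)(z^{-b}-1)\,\frac{\lambda}{1-\lambda}\Big\rangle .
\]
Subtract from each row the preceding one, and then do the same with the columns. The entry becomes $\langle z^{a-b}|z-1|^2\lambda/(1-\lambda)\rangle=\delta_{a,b}-G(a-b)$. Thus $\det B_{k-1}=\det(\Id-T_{k-1})$, and the constants agree.

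For example, the values $G(0)=1-2/\pi$ and $G(1)=2/\pi-1/2$ give $\det(\Id-T_1)=2/\pi$ and $\det(\Id-T_2)=2/\pi-1/4$, as in Table~2 of~\cite{NP}.

\begin{remark}
The relative error in Theorem~\ref{th:main} is in fact $O(r^{-2})$. Formula~\eqref{eq:parts} holds for every $N$ and for both signs of $n$. So $r^{k(k+1)}H_k(r)$ has an asymptotic series in $1/r$, with the same coefficients as $r\to+\infty$ and as $r\to-\infty$. Since $G$ is even, reversing the order of the rows and of the columns shows that $H_k(-r)=H_k(r)$. As $k(k+1)$ is even, the series contains only even powers.
\end{remark}

\end{document}
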